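\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\title{Stable Rationality of Families of Intersections of Two Quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\II}{\mathcal I}
\newcommand{\JJ}{\mathcal J}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\cores}{cores}

\begin{document}

\maketitle

\begin{abstract}
Let $X$ be a very general complete intersection of two ample divisors in $(\PP^1)^m \times \PP^{n-1}$, both of degree 2 on the last factor, and let $F_k$ be the variety of $k$-planes in the fibers of $X \to (\PP^1)^m$, where $n \ge 2k+5$. Then $F_k$ is rational if $n \ge 2^{m+1}+2k+3$, and otherwise it is not stably rational. In particular, $X$ is stably rational exactly when $n \ge 2^{m+1}+3$. The same holds over $\PP^m$ in degrees at least $m$. The obstruction compares the spinor norms of an isotropic subspace with respect to the two quadrics.
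\end{abstract}

\section{Introduction}

Our setting, over $\CC$, is the following:
\begin{itemize}
\item $S = \PP^{m_1} \times \dotsb \times \PP^{m_l}$, a product of projective spaces of total dimension $m \ge 1$,
\item $L_1$ and $L_2$, line bundles on $S$, each of degree at least $m_i$ on the factor $\PP^{m_i}$,
\item $V$, a vector space of dimension $n$,
\item $X \subset S \times \PP V$, the zero locus of two quadratic forms $q_i \in H^0(L_i) \otimes \Sym^2 V^*$, and
\item $F_k \subset S \times \Gr(k+1,V)$, the scheme of $k$-planes in the fibers of $X \to S$, so that $F_0 = X$.
\end{itemize}
If $S = (\PP^1)^m$, the condition on $L_1$ and $L_2$ says only that they are ample. We will determine when a very general $F_k$ is stably rational.

We assume that $n \ge 2k+5$, which is the range in which the general fiber of $F_k \to S$ is a Fano variety. For general $q_1$ and $q_2$ the scheme $F_k$ is smooth, being the zero locus of a general section of a globally generated bundle. Its fibers over $S$ are non-empty and connected \cite{dm}, so it is irreducible.

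For one quadric the corresponding question is well understood. By Lang's theorem \cite{lang}, a quadratic form in more than $2^m$ variables over $\CC(S)$ has a zero, so the quadric bundle it defines is rational. Building on Colliot-Th\'el\`ene and Ojanguren \cite{cto}, on the specialization method of Voisin \cite{voisin} and Colliot-Th\'el\`ene and Pirutka \cite{ctp}, and on an example of Hassett, Pirutka, and Tschinkel \cite{hpt}, Schreieder \cite{schreieder_bundles, schreieder_slopes} showed that this bound is sharp for stable rationality.

For two quadrics a rational point is no longer enough, but a line is \cite{ctssd}. More generally, Ji and Suzuki \cite{ji_suzuki} showed that the variety of $k$-planes on a smooth intersection of two quadrics is rational as soon as there is a $(k+1)$-plane defined over the ground field. Families over $\PP^1$ were studied through their Clifford algebras by Auel, Bernardara, and Bolognesi \cite{abb}. Hassett and Tschinkel proved that very general families over $\PP^1$ are not stably rational when $n = 5$, with a few exceptions of small height \cite{ht_fano}, and they treated families with $n=6$ by passing to quadric surface bundles \cite{ht_quadrics}. These results concern $m=1$ and $k=0$.

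There is also a good deal of recent work on hypersurfaces and complete intersections in products of projective spaces, by Lange and Zhang \cite{lange_zhang}, by B\"ohning, Graf von Bothmer, Pirutka, and Zhang \cite{bbpz}, and by Liang and Xu \cite{liang_xu}. It proceeds by degenerating to an explicit reference variety, such as a quadric bundle, that carries an unramified class. As far as we know, the exact bound for two quadrics has not been found when $m \ge 2$ or $k \ge 1$.

We will work directly with isotropic subspaces, which lets us treat all $k$ at once. In \S2 we express the spinor norm of an isotropic frame as a determinant. In \S3 we write down a special pencil in which two members have the same kind of anisotropic part, and compare the two spinor norms to get a cohomology class $\alpha$ at every point of its scheme of $k$-planes. In \S4 we show that $\alpha$ respects rational equivalence; the scheme is singular, but we do not need to study its singularities. In \S5 we prove:

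\begin{theorem*}
Let $n \ge 2k+5$, and let $q_1$ and $q_2$ be very general. If $n \ge 2^{m+1}+2k+3$ then $F_k$ is rational. If $n \le 2^{m+1}+2k+2$ then $F_k$ is not universally $\CH_0$-trivial, hence is neither stably rational nor retract rational.
\end{theorem*}

\noindent For the two largest values of $n$ in the irrational range, $F_k \to S$ has a rational section, so the behavior differs from that of quadric bundles. Taking $m=1$, $n = 2g+2$, and $k = g-2$, we get for every $g \ge 2$ a stably irrational variety fibered over $\PP^1$ in moduli spaces of rank 2 bundles with fixed odd determinant on hyperelliptic curves \cite{desale_ramanan}. In \S\ref{rational_members} we deduce that for $m+5 \le n \le 2^{m+1}+2$, some smooth $X$ are rational and others are not stably rational.

Some hypothesis on the degrees is necessary. If $S = \PP^m$ and $L_1 = L_2 = \OO(d)$, then for $n \ge 3\binom{m+d}{d}+2$ the coefficients of $q_1$ and $q_2$ vanish on a common line in $\PP V$, so $X$ is rational. For fixed $d$ and large $m$ this is far below $2^{m+1}$.

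For $r \ge 3$ quadrics we do not obtain the exact bound. In \S\ref{more_quadrics} we locate it up to an error that does not depend on $m$: a very general $X$ is not stably rational if $r+3 \le n \le 2^m r+2$, and is rational if $n \ge 2^m r + r^2$.

Three ingredients have earlier sources. When $k=0$, our class is built from a ratio of tangent hyperplanes to two singular members of the pencil, like the Brauer class of Birch and Swinnerton-Dyer on a quartic del Pezzo surface \cite{bsd}. Its pairing with zero-cycles is modeled on Merkurjev's \cite{merkurjev}. To control it near the boundary of $S$ we play a square off against a monomial, as Schreieder does \cite{schreieder_slopes}; a square of the same form as ours is used in \cite{bbpz}.

\section{Spinor Norms}

Let $E$ be a field containing $\CC$, and let $x_1, \dotsc, x_m \in E^*$. For $I \subset \{1,\dotsc,m\}$ put $x_I = \prod_{i \in I} x_i$, and let $\Pi$ be the Pfister form, that is, the diagonal quadratic form whose $2^m$ coefficients are the $x_I$. We write $(a_1,\dotsc,a_p)$ for the symbol in $H^p(E) := H^p(E,\ZZ/2)$. The following facts are standard \cite{lam}:
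\begin{itemize}
\item The non-zero values of $\Pi$ form a subgroup $D \subset E^*$. It contains the squares, and in particular $\CC^*$.
\item If $d \in D$ then $(x_1,\dotsc,x_m,d) = 0$.
\item If $\Pi$ is isotropic then $(x_1,\dotsc,x_m) = 0$.
\item The orthogonal group of a non-degenerate form $q$ is generated by reflections. It has a homomorphism to $E^*/E^{*2}$, the spinor norm, that sends the reflection in a vector $a$ to $q(a)$.
\end{itemize}

Let $j \ge 1$, let $Q$ be a non-degenerate quadratic form on $\CC^{2j+1}$, and let $\II$ be a set of non-empty subsets of $\{1,\dotsc,m\}$. We consider the form
\[ q = Q + \sum_{I \in \II} x_I y_I^2 \]
on $E^{2j+1} \oplus E^\II$, with bilinear form $b$. By a \emph{frame} we mean an ordered basis $a = (a_1,\dotsc,a_j)$ of a $j$-dimensional subspace on which $q$ vanishes. A frame is \emph{constant} if it lies in $\CC^{2j+1}$. For two $j$-tuples of vectors we put
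\[ [a,e] = \det\bigl(b(a_i,e_h)\bigr)_{i,h}. \]
If $e$ is constant, this depends only on the projection of $a$ to $E^{2j+1}$.

\begin{lemma}\label{spinor_lemma}
Let $a$ be a frame. The class of $[a,e]$ in $E^*/D$ is the same for all constant frames $e$ with $[a,e] \ne 0$.
\end{lemma}
\begin{proof}
Let $\theta: O(q) \to E^*/D$ be the spinor norm taken modulo $D$.

First we check that $\theta$ is trivial on the stabilizer of a constant frame $e$. Choose a constant frame $e^*$ dual to $e$. On the orthogonal complement of $e$ and $e^*$ the form is diagonal with coefficients $1$ and $x_I$ for $I \in \II$, so it is a subform of $\Pi$. The stabilizer of $e$ is the semidirect product of the orthogonal group of this complement with a unipotent group. The first factor is generated by reflections in vectors whose values lie in $D$, and every element of the second factor is a square. So $\theta$ is trivial on both.

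By Witt's theorem there is a $\gamma \in O(q)$ with $\gamma e = a$, and we can now define $\nu(a) = \theta(\gamma)$. The complex orthogonal group of $Q$ is transitive on constant frames and $\theta$ is trivial on it, so $\nu(a)$ does not depend on $e$.

It remains to show that $\nu(a) = [a,e]$ in $E^*/D$ whenever $[a,e] \ne 0$. Choose $A \in \GL_j(E)$ such that the frame $aA$ is dual to $e$; then $\det A = [a,e]^{-1}$. By Witt's theorem, some isometry fixes $e$ and takes $e^*$ to $aA$, so $\nu(aA) = 1$. Now $\GL_j(E)$ acts by isometries on the hyperbolic space spanned by $aA$ and $e$, and we extend this action trivially to the complement. The restriction of $\theta$ to $\GL_j(E)$ factors through the determinant. If $f = aA$, the matrix $\operatorname{diag}(\lambda,1,\dotsc,1)$ acts as a product of the reflections in $f_1 - e_1$ and $f_1 - \lambda e_1$, so its spinor norm is $\lambda$. Thus $\nu(aA) = \nu(a)\det A$, as required.
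\end{proof}

\begin{lemma}\label{minors_lemma}
Let $a$ be any $j$-tuple of vectors in $E^{2j+1}$. The elements $[a,e]$, where $e$ runs over constant frames, span the same $\CC$-subspace of $E$ as the $j \times j$ minors of $a$.
\end{lemma}
\begin{proof}
The representation of the orthogonal group on $\bigwedge^j \CC^{2j+1}$ is irreducible, so it is spanned by the vectors $e_1 \wedge \dotsb \wedge e_j$. The pairing that $b$ induces on it is perfect.
\end{proof}

\section{Construction of the Special Pencil and its Invariant}

In this section and the next we assume that $2k+5 \le n \le 2^{m+1}+2k+2$, and we put $j = k+1$.

\subsection{The Pencil}

Let $\Omega = \bigcup_N \CC(\!(\tau^{1/N})\!)$ be the field of Puiseux series, which is algebraically closed. Let $x_1,\dotsc,x_m$ be the standard affine coordinates on $S$, let $T \subset S$ be the torus where they are finite and non-zero, and put
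\[ P = x_1 \dotsm x_m \qquad\qquad G = (1+x_1) \dotsm (1+x_m). \]
Choose two sets $\II$ and $\JJ$ of non-empty subsets of $\{1,\dotsc,m\}$, such that $\JJ$ contains $J_0 = \{1,\dotsc,m\}$ and
\[ n = 2k+4+|\II|+|\JJ|. \]
Our bounds on $n$ are exactly what make this possible. Give $V$ the coordinates
\[ u,\ v,\ w, \qquad c_0, \dotsc, c_{2k}, \qquad y_I\ (I \in \II), \qquad z_J\ (J \in \JJ), \]
and define
\begin{equation}\label{pencil}
\begin{aligned}
q_1 &= u^2 + uw + Gvw + \sum_{i=0}^{2k} i\,c_i^2 + \sum_{I \in \II} x_I y_I^2 \\
q_2 &= Gvw + \tau^{-1} P v^2 + \sum_{i=0}^{2k} c_i^2 + \sum_{J \in \JJ} x_J z_J^2.
\end{aligned}
\end{equation}
The coefficients have degree at most 1 in each $x_i$, so by our hypothesis on the degrees they extend to sections of $L_1$ and $L_2$. Let $Y \subset S \times \Gr(j,V)$ be the scheme of $k$-planes for this pencil. It is projective over $\Omega$. We make no claim about its dimension or its irreducible components.

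Where $G \ne 0$ it is convenient to write
\[ v' = Gv \qquad\qquad \varepsilon = \frac{P}{\tau G^2}, \]
and to introduce two linear maps from $V$ to a space of dimension $2j+1$:
\begin{align*}
p_1 &= (u,\ v',\ w,\ c_1, \dotsc, c_{2k}) \\
p_2 &= (v',\ w + \varepsilon v',\ c_0, \dotsc, c_{2k}).
\end{align*}
Then
\begin{equation}\label{split}
q_1 = Q_1 \circ p_1 + \sum x_I y_I^2 \qquad\qquad q_2 = Q_2 \circ p_2 + \sum x_J z_J^2,
\end{equation}
where, writing $w'$ for the second coordinate of $p_2$,
\[ Q_1 = u^2 + (u+v')w + \sum_{i=1}^{2k} i\,c_i^2 \qquad\qquad Q_2 = v'w' + \sum_{i=0}^{2k} c_i^2. \]
These are non-degenerate forms with complex coefficients, so \S2 applies to both $q_1$ and $q_2$.

\subsection{The Invariant}

Let $E$ be a field containing $\Omega$. A point of $Y(E)$ is a pair $(x,U)$, where $x \in S(E)$ and $U \subset V \otimes E$ is a $j$-dimensional subspace on which $q_1$ and $q_2$ vanish. We call $x$ \emph{anisotropic} if it lies in $T$ and the Pfister form $\Pi$ of $x_1,\dotsc,x_m$ is anisotropic over $E$. In that case $G = \Pi(1,\dotsc,1)$ is non-zero.

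\begin{lemma}\label{injective_lemma}
If $x$ is anisotropic then $p_1$ and $p_2$ are injective on $U$.
\end{lemma}
\begin{proof}
On the kernel of $p_1$ we have $q_1 = \sum x_I y_I^2$ and $q_2 = c_0^2 + \sum x_J z_J^2$. On the kernel of $p_2$ we have $q_1 = u^2 + \sum x_I y_I^2$ and $q_2 = \sum x_J z_J^2$. In each case these are subforms of $\Pi$ which together involve all the coordinates on the kernel, so they have no common zero there.
\end{proof}

Now we define $\alpha(x,U) \in H^{m+1}(E)$. If $x$ is not anisotropic we put $\alpha(x,U) = 0$. If it is, we choose a basis $a$ of $U$, and constant frames $e$ for $Q_1$ and $e'$ for $Q_2$ such that $[p_1 a, e]$ and $[p_2 a, e']$ are non-zero. These exist by Lemmas \ref{injective_lemma} and \ref{minors_lemma}. We put
\begin{equation}\label{alpha}
\alpha(x,U) = \left( x_1, \dotsc, x_m, \frac{[p_1 a, e]}{[p_2 a, e']} \right).
\end{equation}
A change of basis in $U$ multiplies numerator and denominator by the same determinant. By \eqref{split}, $p_1 a$ together with the $y$-coordinates of $a$ is a frame in the sense of \S2, and so is $p_2 a$ together with the $z$-coordinates. So by Lemma \ref{spinor_lemma}, a change of $e$ or $e'$ multiplies the ratio by an element of $D$. Thus $\alpha$ is well-defined. It commutes with extension of the field $E$, because the symbol \eqref{alpha} vanishes over any field where $\Pi$ becomes isotropic.

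\subsection{Two Points}\label{two_points}

Let
\[ K_0 = \CC(\!(s_0)\!)(\!(s_1)\!) \dotsm (\!(s_m)\!) \qquad\qquad K = \bigcup_N K_0(\!(\tau^{1/N})\!). \]
Then $K$ contains $\Omega$. It has a henselian valuation, trivial on $\CC$, with residue field $\CC$ and value group $\QQ \times \ZZ^{m+1}$ ordered lexicographically. The symbol $(s_1,\dotsc,s_m,s_0)$ is non-zero over $K_0$, as one sees by taking residues, so it is non-zero over each $K_0(\!(\tau^{1/N})\!)$ and over $K$. We will find two points of $Y(K)$ lying over $s = (s_1,\dotsc,s_m) \in T(K)$, which is anisotropic.

First we construct a $k$-dimensional subspace in the $c$-coordinates. Choose $\beta_0,\dotsc,\beta_{2k} \in \CC$ with $\beta_i^2 = \prod_{h \ne i} (i-h)^{-1}$. By Lagrange interpolation, $\sum \beta_i^2 g(i) = 0$ for every polynomial $g$ of degree at most $2k-1$. So both $\sum c_i^2$ and $\sum i\,c_i^2$ vanish on
\[ W = \{ (\beta_0 f(0), \dotsc, \beta_{2k} f(2k)) : f \text{ a polynomial of degree} < k \}. \]

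Next we construct two vectors in the remaining coordinates. Let $b_0$ have $w = 1$ and all other coordinates zero. Let $b_1$ have
\[ u = s_0 - 1, \qquad v' = 1, \qquad w = -\frac{(s_0-1)^2}{s_0}, \qquad z_{J_0} = \sqrt{-\frac{w+\varepsilon}{P}}, \]
and all other coordinates zero. The square root exists in $K$ because
\[ -\frac{w+\varepsilon}{P} = -\frac{1}{\tau G^2}\left( 1 + \tau\,\frac{wG^2}{P} \right) \]
and $wG^2/P \in K_0$. Both $q_1$ and $q_2$ vanish on $b_0$ and $b_1$, hence on
\[ U_0 = \langle b_0 \rangle \oplus W \qquad\qquad U_1 = \langle b_1 \rangle \oplus W. \]

\begin{lemma}\label{values_lemma}
We have $\alpha(s,U_0) = 0$ and $\alpha(s,U_1) = (s_1,\dotsc,s_m,s_0) \ne 0$.
\end{lemma}
\begin{proof}
As a basis of $U_i$ take $b_i$ followed by a complex basis of $W$. For $U_0$, both $p_1 a$ and $p_2 a$ have complex entries, so the ratio in \eqref{alpha} lies in $\CC^*$ and is a square.

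For $U_1$, let $e$ consist of the coordinate vector in the $w$-direction, followed by a complex isotropic $k$-tuple in the $c$-coordinates dual to the basis of $p_1 W$. Define $e'$ in the same way, using the $w'$-direction and $p_2 W$. Up to non-zero complex factors, $[p_1 a,e] = u+v' = s_0$ and $[p_2 a,e'] = v' = 1$.
\end{proof}

In the appendix we check that the equations of $Y$ have independent differentials at these two points.

\section{Invariance under Rational Equivalence}

In this section we will show that $(s,U_0)$ and $(s,U_1)$ have different classes in $\CH_0(Y_K)$. Over $T$ the class $\alpha$ is locally a symbol of units, so the real work is to show that it vanishes near the boundary of $T$.

\subsection{A Vanishing Criterion}

\begin{lemma}\label{vanishing_lemma}
Let $E \supset \Omega$ be a field with a henselian valuation $\val$, trivial on $\CC$, whose residue field is $\CC$. Let $(x,U) \in Y(E)$, with $x$ anisotropic. If
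\begin{equation}\label{far}
|\val(x_1)| + \dotsb + |\val(x_m)| \ge \val(\tau),
\end{equation}
then $\alpha(x,U) = 0$.
\end{lemma}
\begin{proof}
Let $\Gamma$ be the value group. Every unit of $E$ is a square, and $\Pi$ is anisotropic, so the $2^m$ elements $\val(x_I)$ are distinct modulo $2\Gamma$. In particular $\val(x_i) \ne 0$, so $\val(x_i/(1+x_i)^2) = |\val(x_i)|$. Thus \eqref{far} says that $\val(\varepsilon) \ge 0$.

Define the valuation of a vector to be the least valuation of its coordinates. We claim that
\begin{equation}\label{same_norm}
\val(p_1 \xi) = \val(p_2 \xi) \qquad \text{for all } \xi \in U.
\end{equation}
Let $\mu$ be the least valuation among the coordinates $v', w, c_1, \dotsc, c_{2k}$ of $\xi$. Since $\val(\varepsilon) \ge 0$, the two sides of \eqref{same_norm} are $\min(\mu,\val(u))$ and $\min(\mu,\val(c_0))$. The equations $q_1(\xi) = q_2(\xi) = 0$ read
\begin{align*}
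u^2 + \sum x_I y_I^2 &= -uw - v'w - \sum_{i \ge 1} i\,c_i^2 \\
c_0^2 + \sum x_J z_J^2 &= -v'w - \varepsilon v'^2 - \sum_{i \ge 1} c_i^2.
\end{align*}
In each equation the non-zero terms on the left have distinct valuations, so the left-hand sides have valuation at most $2\val(u)$ and $2\val(c_0)$ respectively. If $\val(u) < \mu$, every term on the right of the first equation has valuation greater than $2\val(u)$, which is impossible. Likewise the second equation excludes $\val(c_0) < \mu$. So both sides of \eqref{same_norm} equal $\mu$.

Choose a basis $a$ of $U$ such that $p_1 a$ is integral and has a $j \times j$ minor equal to 1; this can be done by taking a maximal minor of least valuation and normalizing the corresponding submatrix to be the identity. Then $\val(p_1 \sum \lambda_i a_i) = \min \val(\lambda_i)$ for all $\lambda_i \in E$. By \eqref{same_norm} the same holds for $p_2$, so $p_2 a$ is integral and its reduction has rank $j$. By Lemma \ref{minors_lemma} we can choose constant frames $e$ and $e'$ such that $[p_1 a,e]$ and $[p_2 a,e']$ are both units. Their ratio is then a square, so $\alpha(x,U) = 0$.
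\end{proof}

\subsection{Specialization}

\begin{lemma}\label{specialization_lemma}
Let $\kappa$ be a finite extension of $K$, let $(x,U)$ be a point of $Y$ over $\kappa(\!(t)\!)$, and let $(\bar x, \bar U) \in Y(\kappa)$ be its specialization at $t=0$. Then $\alpha(x,U)$ is the image of $\alpha(\bar x,\bar U)$ under $H^{m+1}(\kappa) \to H^{m+1}(\kappa(\!(t)\!))$.
\end{lemma}
\begin{proof}
First suppose that $\bar x \in T$. A unit of $\kappa[\![t]\!]$ differs from its constant term by a square, so $x$ is anisotropic if and only if $\bar x$ is. If neither is, both classes vanish. If both are, then $G$ is a unit, so $p_1$ and $p_2$ are defined over $\kappa[\![t]\!]$. Choose a basis $a$ of $U$ over $\kappa[\![t]\!]$ that reduces to a basis $\bar a$ of $\bar U$, and choose $e$ and $e'$ with $[p_1 \bar a, e]$ and $[p_2 \bar a, e']$ non-zero. Then all the entries of the symbol \eqref{alpha} are units, and their constant terms are the entries of a symbol representing $\alpha(\bar x,\bar U)$. The claim follows.

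Next suppose that $\bar x \notin T$, so $\alpha(\bar x,\bar U) = 0$. We may assume that $x$ is anisotropic, and then $\ord_t(x_i) \ne 0$ for some $i$. The valuation of $K$ extends to a henselian valuation of $\kappa$ with residue field $\CC$. Composing it with $\ord_t$, we get a henselian valuation $\val$ on $\kappa(\!(t)\!)$ with residue field $\CC$. For this valuation $|\val(x_i)|$ exceeds the valuation of every element of $\kappa^*$, and in particular that of $\tau$. So $\alpha(x,U) = 0$ by Lemma \ref{vanishing_lemma}.
\end{proof}

\subsection{Reciprocity}

\begin{lemma}\label{chow_lemma}
The points $(s,U_0)$ and $(s,U_1)$ are not rationally equivalent on $Y_K$.
\end{lemma}
\begin{proof}
Define a homomorphism $\Phi$ from zero-cycles on $Y_K$ to $H^{m+1}(K)$ by sending a closed point $y$ to $\cores_{K(y)/K} \alpha(y)$. By Lemma \ref{values_lemma}, it is enough to show that $\Phi$ factors through $\CH_0(Y_K)$.

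Let $C$ be the normalization of an integral curve in $Y_K$, let $\eta \in Y(K(C))$ be its generic point, and let $f \in K(C)^*$. The completion of $K(C)$ at a closed point $c$ is $K(c)(\!(t)\!)$, and by Lemma \ref{specialization_lemma} the class $\alpha(\eta)$ becomes equal there to $\alpha(c)$. So the residue of $\alpha(\eta) \cup (f)$ at $c$ is $\ord_c(f)\,\alpha(c)$. Since $C$ is proper, the reciprocity law \cite[\S2]{rost} gives
\[ \sum_c \ord_c(f)\, \cores_{K(c)/K} \alpha(c) = 0. \]
If $c$ maps to $y \in Y_K$ then $\alpha(c)$ is the restriction of $\alpha(y)$, so its corestriction is $[K(c):K(y)]\,\Phi(y)$. Thus the sum above is $\Phi$ of the pushforward of $\operatorname{div}(f)$.
\end{proof}

\section{Stable Rationality of $F_k$}

\subsection{Above the Bound}

Here we only need to combine known results. The first is due to Amer; the case of points was also proved by Brumer \cite{brumer}.

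\begin{theorem*}[Amer \cite{amer}]
Two quadratic forms $q_1$ and $q_2$ over a field $E$ of characteristic zero vanish on a common subspace of dimension $d$ if and only if $q_1 + t q_2$ vanishes on a subspace of dimension $d$ over $E(t)$.
\end{theorem*}

\begin{theorem*}[Ji--Suzuki \cite{ji_suzuki}]
If a smooth complete intersection of two quadrics over such a field $E$ contains a $(k+1)$-plane defined over $E$, then its variety of $k$-planes is $E$-rational.
\end{theorem*}

Take $E = \CC(S)$. By Lang's theorem, every quadratic form in more than $2^{m+1}$ variables over $E(t)$ is isotropic. So if $n \ge 2^{m+1}+2k+3$, we can split $k+2$ hyperbolic planes off $q_1+tq_2$ one at a time. The generic fiber of $X \to S$ then contains a $(k+1)$-plane, so the generic fiber of $F_k \to S$ is rational, and so is $F_k$. The same count shows that $F_k \to S$ has a rational section when $n \ge 2^{m+1}+2k+1$.

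\subsection{Below the Bound}\label{below}

Recall that a smooth projective variety is universally $\CH_0$-trivial if the degree map on $\CH_0$ is an isomorphism over every extension of the ground field. Stably rational and retract rational varieties have this property. In a smooth projective family over $\CC$, the members that have it form a countable union of closed subsets of the base \cite{voisin, ctp}. So it is enough to find one $F_k$, smooth of the expected dimension, that does not have it. We may do this over
\[ \Omega' = \bigcup_N \Omega(\!(\sigma^{1/N})\!), \]
since this field is algebraically closed of the same cardinality as $\CC$, hence is isomorphic to $\CC$.

Choose complex forms $q_1'$ and $q_2'$ whose scheme of $k$-planes is smooth of the expected dimension. With $q_1$ and $q_2$ as in \eqref{pencil}, let $\mathcal Y$ be the scheme of $k$-planes for
\[ q_1 + \sigma q_1' \qquad\text{and}\qquad q_2 + \sigma q_2' \]
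over $\Omega[\![\sigma]\!]$. Its special fiber is $Y$. Its generic fiber $Z$ is smooth of the expected dimension, because this is an open condition on the $\sigma$-line and it holds at $\sigma = \infty$.

By the appendix and Hensel's lemma, $(s,U_0)$ and $(s,U_1)$ lift to points of $\mathcal Y$ over $K[\![\sigma]\!]$. Suppose that $Z_{\Omega'}$ were universally $\CH_0$-trivial. Then the two lifts would be rationally equivalent over the field $\bigcup_N K(\!(\sigma^{1/N})\!)$, which contains $\Omega'$, hence over $K(\!(\sigma^{1/N})\!)$ for some $N$. The specialization homomorphism of \cite[\S20.3]{fulton} for the discrete valuation ring $K[\![\sigma^{1/N}]\!]$ would then make $(s,U_0)$ and $(s,U_1)$ rationally equivalent on $Y_K$. This contradicts Lemma \ref{chow_lemma}, and the theorem in the introduction is proved.

\subsection{Rational Members}\label{rational_members}

Let $k=0$ and $n \ge m+5$. Fix a line $\ell \subset \PP V$, and let $q_1$ and $q_2$ be general among the forms that vanish on $S \times \ell$. By Bertini's theorem, $X$ is smooth away from $S \times \ell$. Along $S \times \ell$, the derivatives of $q_1$ and $q_2$ in the normal directions give a general map
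\[ \OO^{n-2} \to (L_1 \oplus L_2) \boxtimes \OO_\ell(1). \]
The target is globally generated, so the map drops rank in codimension at least $n-3$, which exceeds $\dim(S \times \ell) = m+1$. So $X$ is smooth. Its generic fiber contains a line, so it is rational. Thus for $m+5 \le n \le 2^{m+1}+2$, the family of smooth $X$ has both rational and stably irrational members.

\subsection{Three or More Quadrics}\label{more_quadrics}

Now let $X \subset S \times \PP V$ be cut out by $r \ge 3$ very general quadratic forms, with values in line bundles $L_1,\dotsc,L_r$ satisfying the same condition on degrees.

\begin{theorem*}
If $r+3 \le n \le 2^m r + 2$ then $X$ is not universally $\CH_0$-trivial. If $n \ge 2^m r + r^2$ then $X$ is rational.
\end{theorem*}
\begin{proof}
For the first statement, start from \eqref{pencil} with $k=0$. For $3 \le i \le r$, choose a set $\II_i$ of subsets of $\{1,\dotsc,m\}$ that contains the empty set, and add new coordinates $y_{i,I}$ and a new equation
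\[ q_i = \sum_{I \in \II_i} x_I y_{i,I}^2 - w^2. \]
This realizes every $n$ in the given range. Over an anisotropic $x$, the old coordinates of a common zero cannot all vanish, so we can define $\alpha$ by forgetting the new ones. Lemmas \ref{vanishing_lemma} and \ref{specialization_lemma} hold with the same proofs. The vectors $b_0$ and $b_1$ have $w \ne 0$, and we extend them by putting $y_{i,\emptyset} = w$ and the other new coordinates equal to zero. The differentials of the $r$ equations are independent at these points, because $\partial q_i/\partial y_{i,\emptyset} = 2w$. Lemma \ref{chow_lemma} and \S\ref{below} now apply unchanged.

For the second statement we work over $\CC(S)$, where $r$ quadratic forms in more than $2^m r$ variables have a common zero \cite{lang}. If all the $q_i$ vanish on a subspace $\Lambda$ of dimension $d \le r-1$, they descend to $\Lambda^\perp/\Lambda$, where $\Lambda^\perp$ is the common orthogonal. This has dimension at least $n - d(r+1) > 2^m r$, so we can enlarge $\Lambda$. Thus there is such a $\Lambda$ of dimension $r$.

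The fiber of the projection from $\PP\Lambda$ over a point $[\xi] \in \PP(V/\Lambda)$ is given by the $r$ affine-linear equations $q_i(\xi+\lambda) = 0$ in $\lambda \in \Lambda$. Their matrix of coefficients is an $r \times r$ matrix of linear forms in $\xi$. Since the generic fiber of $X$ is smooth along $\PP\Lambda$, no invertible row and column operations over the algebraic closure can produce a zero entry in this matrix. That is, the matrix is 1-generic, so its determinant is non-zero \cite{eisenbud}. Hence the projection is birational.
\end{proof}

\appendix

\section{Appendix: Smoothness of $Y$ at the Two Points}

Here we show that the equations of $Y$ have independent differentials at the points constructed in \S\ref{two_points}. Let $\xi$ be $b_0$ or $b_1$, let $U = \langle \xi \rangle \oplus W$, and let $B_1$ and $B_2$ be the bilinear forms of $q_1$ and $q_2$. We work over $K$. It is enough to vary $U$ and keep $s$ fixed, so we want to show that the map
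\[ \Hom(U,V) \to \Sym^2 U^* \oplus \Sym^2 U^* \]
taking $\varphi$ to the pair of symmetric forms $B_i(\varphi a, a') + B_i(a, \varphi a')$ is surjective.

Write $V = V' \oplus V''$, where $V''$ is the space of $c$-coordinates and $V'$ is the space of the others. This decomposition is orthogonal for both forms, with $\xi \in V'$ and $W \subset V''$.

First we check that $B_1(\xi,-)$ and $B_2(\xi,-)$ are linearly independent on $V'$. For $\xi = b_0$ they are non-zero multiples of $u+v'$ and $v'$. For $\xi = b_1$, the first involves $w$ with coefficient a non-zero multiple of $s_0$ and does not involve $z_{J_0}$, while the second does involve $z_{J_0}$. It follows that maps $\langle \xi \rangle \to V'$ produce any pair of values at $(\xi,\xi)$, and maps $W \to V'$ produce any pair of linear forms on $\xi \times W$. In neither case are the other components affected.

It remains to show that maps $W \to V''$ produce any pair of symmetric forms on $W$. Identify $W$ with the polynomials of degree less than $k$. A linear functional on $\Sym^2 W^* \oplus \Sym^2 W^*$ is then a pair of symmetric polynomials $A_1(t,t')$ and $A_2(t,t')$, of degree less than $k$ in each variable. It annihilates the image exactly when
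\[ i\,A_1(i,t') + A_2(i,t') = 0 \qquad \text{for } i = 0, \dotsc, 2k. \]
The polynomial $tA_1 + A_2$ has degree at most $k$ in $t$, so it vanishes identically. By symmetry $t'A_1 + A_2 = 0$ as well. So $(t-t')A_1 = 0$, and hence $A_1 = A_2 = 0$.

\end{document}
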